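\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\eps}{\varepsilon}
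\newcommand{\allone}{\mathbf{1}}
\newcommand{\dprod}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Lattices in the reflection representation]{Lattices in the reflection representation of $D_\ell(q)$ and $p$-ranks of hyperbolic quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q=p^t$ with $p\geq 2\ell-1$. We find the composition factors modulo $p$ of the reflection representation of the Chevalley group $D_\ell(q)$, their characters, and all invariant $p$-adic lattices. The answer is governed by the $t$-th Cartesian power of the Dynkin diagram. For hyperbolic quadrics we deduce an analogue of Hamada's formula, valid for every pair of types of singular subspaces, and the $p$-elementary divisors of the incidence matrix of points and generators.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the integral structure, at the defining prime, of a representation that controls several incidence matrices of a hyperbolic quadric. For projective spaces the corresponding theory is complete. It consists of Hamada's $p$-rank formula \cite{Ha}, the submodule structure found by Bardoe and Sin \cite{BS}, and the invariant factors found by Chandler, Sin and Xiang \cite{CSX1}. We prove analogues of all three in type $D_\ell$.

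Let $G$ be the simply connected group of type $D_\ell$ over an algebraic closure $k$ of $\F_p$. Let $q=p^t$ and let $\Gamma=G(q)=\mathrm{Spin}^+_{2\ell}(q)$. \emph{We assume throughout that $\ell\geq 4$ and $p\geq 2\ell-1$}, so $p$ is larger than the Coxeter number. There is no condition on $t$.

Let $I=\{1,\ldots,\ell\}$ be the set of nodes of the Dynkin diagram, with end nodes $1$, $\ell-1$ and $\ell$. For $i,j\in I$, let $[i,j]$ be the set of nodes on the path from $i$ to $j$, and let $\partial(i,j)$ be the length of this path. Everything will be built from the $\ell^2$ simple $G$-modules $L_{ij}=L(\lambda_{ij})$, where
\begin{equation}\label{lambda}
\lambda_{ij}=p\omega_i-\omega_j-\sum_{r\in[i,j]}\partial(r,j)\alpha_r .
\end{equation}
The coefficient of $\omega_i$ in $\lambda_{ij}$ is $p-1-\partial(i,j)$. The coefficient of $\omega_r$ is $\partial(r,j)-1$ if $r$ lies outside $[i,j]$ and is adjacent to it. All other coefficients are zero. So these weights are restricted and nonzero, and $\lambda_{ii}=(p-1)\omega_i$.

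\subsection{Statements of results}
Put $m_{ij}=\dim L_{ij}$ and let $M$ be the $\ell\times\ell$ matrix $(m_{ij})$. Define
\[
\phi_j(z)=\begin{cases}(1-z^2)(z^j-z^{2\ell-2-j}),& j\leq \ell-2,\\
2^{\ell-1}z^{\ell-1}(1-z)^2,& j\geq\ell-1.\end{cases}
\]
For $1\leq i\leq\ell-1$, let $b_{ij}$ be the coefficient of $z^{pi}$ in
\[
\frac{\phi_j(z)}{1-z^{2p}}\,(1+z+\cdots+z^{p-1})^{2\ell}.
\]

\begin{theorem}\label{dims}
The dimensions of the modules $L_{ij}$ are as follows.
\begin{enumerate}
\item[(a)] If $i\leq\ell-2$, then $m_{ij}=b_{ij}$.
\item[(b)] If $i\geq\ell-1$ and $j\leq\ell-2$, then $m_{ij}=2^{-\ell}b_{\ell-1,j}$.
\item[(c)] If $i,j\geq\ell-1$, then $m_{ij}=2^{-\ell}b_{\ell-1,j}\pm\frac12p^{\ell-1}$, with the plus sign exactly when $i=j$.
\end{enumerate}
\end{theorem}

The formal characters are given by \eqref{Mdef} and Lemma~\ref{simple}.

Let $\OO$ be the ring of Witt vectors of $k$ and $K$ its field of fractions. Let $\pi$ be the \emph{reflection representation} of $\Gamma$ over $K$ \cite{CIK}. It is the unique nontrivial common constituent of the permutation modules on the points and on the generators of the quadric $Q^+(2\ell-1,q)$, and
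\[
\dim\pi=\frac{q(q^\ell-1)(q^{\ell-2}+1)}{q^2-1}.
\]
For $\bs=(s_0,\ldots,s_{t-1})\in I^t$ we set $s_t=s_0$ and
\[
L(\bs)=L_{s_1s_0}\otimes L_{s_2s_1}^{(1)}\otimes\cdots\otimes L_{s_ts_{t-1}}^{(t-1)},
\]
where superscripts denote Frobenius twists.

\begin{theorem}\label{factors}
The $\ell^t$ modules $L(\bs)$, $\bs\in I^t$, are pairwise nonisomorphic simple $k\Gamma$-modules. They are the composition factors of the reduction of $\pi$ modulo $p$, and each has multiplicity one.
\end{theorem}

Call two elements of $I^t$ \emph{adjacent} if they differ in exactly one coordinate and their entries there are adjacent nodes. Write $\bs\to\bs'$ if they are adjacent and the entry of $\bs'$ is the one farther from node $1$.

\begin{theorem}\label{lattices}
There is a decomposition $\pi=\bigoplus_{\bs\in I^t}KE_\bs$, where $E_\bs$ is a free $\OO$-module of rank $\dim L(\bs)$, with the following properties.
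\begin{enumerate}
\item[(a)] The $\Gamma$-invariant $\OO$-lattices in $\pi$ are exactly the modules
\[
\Lambda_n=\bigoplus_{\bs}p^{n(\bs)}E_\bs ,
\]
where $n:I^t\to\Z$ satisfies $n(\bs')-n(\bs)\in\{0,1\}$ whenever $\bs\to\bs'$.
\item[(b)] If $\Lambda_{n'}\subseteq\Lambda_n$ are invariant, then $L(\bs)$ occurs $n'(\bs)-n(\bs)$ times as a composition factor of $\Lambda_n/\Lambda_{n'}$.
\item[(c)] When $\pi$ is realized as a space of functions on the points of the quadric, the $\OO$-valued functions in $\pi$ form a scalar multiple of $\Lambda_0$.
\end{enumerate}
\end{theorem}

This also gives the submodules of the reduction of each lattice. For instance, the submodules of $\Lambda_0/p\Lambda_0$ correspond to the subsets of $I^t$ that are closed under moving a coordinate towards node $1$.

\subsection{Some applications}\label{applications}
For $i\leq\ell-2$, let $\PP_i$ be the set of totally singular $i$-dimensional subspaces of the natural module of $\Gamma$. Let $\PP_{\ell-1}$ and $\PP_\ell$ be the two families of generators, that is, of totally singular $\ell$-dimensional subspaces. Two subspaces $U$ and $U'$ are in \emph{general position} if they belong to opposite chambers of the building. For two generators this means $\dim(U\cap U')\leq1$. In all other cases, with $\dim U\leq\dim U'$, it means $U\cap U'^\perp=0$.

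Let $j^*$ be the type opposite to $j$. Thus $j^*=j$, except that $\ell-1$ and $\ell$ are interchanged when $\ell$ is odd. For $J\subseteq I$, let $M_J$ be the principal submatrix of $M$ indexed by $J$.

\begin{theorem}\label{hamada}
For all $i,j\in I$, the incidence matrix of the relation of general position between $\PP_i$ and $\PP_{j^*}$ has $p$-rank
\[
\tr\bigl(M_{[i,j]}^{\,t}\bigr).
\]
The matrix of the complementary relation has $p$-rank $1+\tr(M_{[i,j]}^{\,t})$.
\end{theorem}

For a point and a generator, the complementary relation is inclusion. In this case we obtain the whole $p$-part of the Smith normal form. Define integers $F_{ab}$ by
\[
\sum_{a,b}F_{ab}\,x^ay^b=1+\tr\Bigl(\bigl(M\cdot\diag(1,\ldots,1,x,y)\bigr)^t\Bigr).
\]

\begin{theorem}\label{snf}
Consider the inclusion of points in generators of $Q^+(2\ell-1,q)$.
\begin{enumerate}
\item[(a)] For one family of generators, $p^n$ has multiplicity $\sum_bF_{nb}$ as a $p$-elementary divisor. The $p$-rank is $1+\tr(M_{[1,\ell]}^{\,t})$.
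\item[(b)] For all generators, $p^n$ has multiplicity $\sum_{\min(a,b)=n}F_{ab}$. The $p$-rank is
\[
1+2\tr\bigl(M_{[1,\ell]}^{\,t}\bigr)-\tr\bigl(M_{[1,\ell-2]}^{\,t}\bigr).
\]
\end{enumerate}
\end{theorem}

In (b) the largest $p$-elementary divisor is $p^{\lfloor t/2\rfloor}$. So the $p$-rank equals the rank in characteristic zero if and only if $q$ is prime. As an example of (a), the $p$-rank for the points and one family of solids of $Q^+(7,q)$, $p\geq7$, is
\[
1+q^3+\tr\begin{pmatrix}(2p^5+5p^3+8p)/15&(p^5-p)/30\\ 16(p^5-p)/5&(4p^5+p)/5\end{pmatrix}^{t}.
\]

The closest earlier results are on the case $i=j$ of Theorem~\ref{hamada}. Following work of Blokhuis and Moorhouse \cite{BM}, Arslan and Sin \cite{AS} computed the $p$-rank for $i=j=1$, in every characteristic and also for the other orthogonal and Hermitian geometries. Sin \cite{Si1} showed that in any building the $p$-rank of an oppositeness relation is the dimension of a simple module, which here is $m_{ii}^t$. When $i\neq j$, the number of composition factors of the row space grows exponentially with $t$. The $p$-ranks of points against generators are known for symplectic spaces \cite{CSX2,CSX3}, where bases of monomials are available. We know of no earlier general formula for hyperbolic quadrics with $\ell\geq4$. See \cite{Si2} for a survey.

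Reductions of Deligne--Lusztig characters were expressed in terms of Weyl characters by Jantzen \cite{Ja2}. For $q=p$, Theorem~\ref{factors} says that the factors of $\pi$ are the modules $L((p-1)\omega_i)$. This is a decomposition of the kind conjectured by Lusztig \cite{Lu2} and obtained with virtual characters by Bezrukavnikov, Finkelberg, Kazhdan and Morton-Ferguson \cite{BFKM}. For generic representations of $\GL_2$ and $\GL_3$, invariant lattices have been described through a graph of extensions in \cite{EGS,LLLM}.

We borrow three ideas. The use of a dual pair to express simple characters as tilting multiplicities follows Mathieu and Papadopoulo \cite{MP}; our pair acts on truncated polynomials, as in the symplectic modules of Zalesskii and Suprunenko \cite{ZS}. Extensions for $\Gamma$ are studied by the method of Bendel, Nakano and Pillen \cite{BNP}. Lattices are studied through Plesken's graduated orders \cite{Pl}.

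\begin{remark}
We do not treat the primes $p<2\ell-1$ or the other polar spaces. Some condition on $p$ is needed in Theorem~\ref{factors}. For $\ell=6$ and $q=2$ we have $\dim\pi=714$, while the dimensions $12$, $64$, $208$, $364$, $32$, $32$ of the modules $L(\omega_i)$ (see \cite{Lb}) add up to $712$.
\end{remark}

Theorem~\ref{dims} is proved in \S\S\ref{secforms}--\ref{secsimple}, Theorem~\ref{factors} in \S\ref{secfactors} and Theorem~\ref{lattices} in \S\S\ref{secext}--\ref{seclattices}. The applications are deduced in \S\ref{secranks}.

\section{The algebraic group of type $D_\ell$}
Our notation for $G$-modules is that of \cite{Ja}. Let $T$ be a split maximal torus, $X$ its character group and $W$ the Weyl group, with simple reflections $\sigma_i$ and longest element $w_0$. We regard $X$ as a lattice in a Euclidean space $E$ with orthonormal basis $\eps_1,\ldots,\eps_\ell$. Then
\begin{gather*}
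\alpha_i=\eps_i-\eps_{i+1}\ (i<\ell),\qquad \alpha_\ell=\eps_{\ell-1}+\eps_\ell,\qquad \rho=(\ell-1,\ldots,1,0),\\
\omega_i=\eps_1+\cdots+\eps_i\ (i\leq\ell-2),\\
\omega_{\ell-1}=(\tfrac12,\ldots,\tfrac12,-\tfrac12),\qquad \omega_\ell=(\tfrac12,\ldots,\tfrac12,\tfrac12).
\end{gather*}
Put $\mu^*=-w_0\mu$, so that $\omega_j^*=\omega_{j^*}$. Weyl modules are denoted by $V(\lambda)$, induced modules by $H^0(\lambda)$, Frobenius kernels by $G_n$ and the natural module by $V$. The Weyl character $\chi(\mu)$ is defined for all $\mu\in X$ and satisfies $\chi(w\gamma-\rho)=\sign(w)\chi(\gamma-\rho)$.

Let $\gamma_j=\rho-\omega_j$. This is a dominant weight with stabilizer $\{1,\sigma_j\}$. By the linkage principle, a $G$-module $Y$ has a direct summand $\pr_jY$ containing exactly the composition factors $L(\lambda)$ with $\lambda+\rho\in W\gamma_j+pX$. On characters, $\pr_j$ keeps the $\chi(\lambda)$ for such $\lambda$ and kills the others. The functor $\pr_j$ commutes with tensoring by Frobenius twists. If $\pr_jY=Y$ and $\pr_jY'=0$, there are no nonzero homomorphisms or nonsplit extensions between $Y$ and $Y'$, over $G$ or over $G_1$ \cite[II.6.17, II.9.22]{Ja}.

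The letter $\varpi$ will always denote one of the minuscule weights $\omega_1$, $\omega_{\ell-1}$, $\omega_\ell$. For a finite-dimensional $G$-module $N$, let $h_\varpi(N)$ be the maximum of $\dprod{\nu}{\varpi}$ over the weights $\nu$ of $N$. We call $N$ \emph{$(j,r)$-small} if
\[
h_\varpi(N)\leq\dprod{\omega_j+\omega_r^*}{\varpi}\quad\text{for all three }\varpi .
\]
Since $h_\varpi(N^*)=h_{\varpi^*}(N)$, this holds if and only if $N^*$ is $(r,j)$-small.

\begin{lemma}\label{nowrap}
Let $\nu$ be a weight of a $(j,r)$-small module. If $\gamma_j+\nu\in W\gamma_r+pX$, then $\gamma_j+\nu\in W\gamma_r$.
\end{lemma}
\begin{proof}
Write $\gamma_j+\nu-w\gamma_r=p\mu$ and let $\mu^+$ be the dominant conjugate of $\mu$. Then
\[
p\dprod{\mu^+}{\varpi}\leq\dprod{\gamma_j+\omega_j+\omega_r^*+\gamma_r^*}{\varpi}=2\dprod{\rho}{\varpi}=(2\ell-2)\dprod{\varpi}{\varpi}.
\]
So $\dprod{\mu^+}{\varpi}<\dprod{\varpi}{\varpi}$. With $\varpi=\omega_1$ this gives $\mu^+\in\{0,\omega_{\ell-1},\omega_\ell\}$, and the other two choices of $\varpi$ leave only $\mu^+=0$.
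\end{proof}

In particular, the sets $W\gamma_j+pX$ are pairwise disjoint.

If $j$ and $r$ are adjacent nodes, then $\omega_j-\omega_r$ is a weight of a minuscule module, which we call $N_{jr}$. This module is $(j,r)$-small, and $N_{jr}^*\cong N_{rj}$.

\begin{lemma}\label{two}
Let $j$ and $r$ be adjacent. Exactly two weights $\nu$ of $N_{jr}$ satisfy $\gamma_j+\nu\in W\gamma_r+pX$. They are given by $\gamma_j+\nu=\gamma_r$ and $\gamma_j+\nu=\sigma_j\gamma_r$.
\end{lemma}
\begin{proof}
The weights $\omega_j-\omega_r$ and $\sigma_j(\omega_j-\omega_r)$ give these two values. Conversely, by Lemma~\ref{nowrap} we may suppose that $\gamma_j+\nu=w\gamma_r$. Since $\nu$ and $\gamma_r-\gamma_j$ have the same length, $\dprod{\gamma_r-w\gamma_r}{\gamma_j}=0$. Now $\gamma_r-w\gamma_r$ is a nonnegative combination of simple roots, so it is a multiple of $\alpha_j$. Comparing lengths gives $w\gamma_r\in\{\gamma_r,\sigma_j\gamma_r\}$.
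\end{proof}

\section{Invariant differential forms}\label{secforms}
\subsection{The functionals $\theta_j$}
Let $\RR=\C[X]^W$ and $\Omega=(\C[X]\otimes_{\mathbf R}E)^W$. The $\RR$-module $\Omega$ is torsion-free. It has rank $\ell$, because the fraction field of $\C[X]$ is the regular representation of $W$ over that of $\RR$. The derivation $d(e^\mu)=e^\mu\otimes\mu$ maps $\RR$ into $\Omega$. Define $\psi_n(e^\mu)=e^{n\mu}$ and $\psi_n(e^\mu\otimes v)=e^{n\mu}\otimes v$.

For $\eta=\sum_\mu e^\mu\otimes v_\mu\in\Omega$ and $\gamma\in X$, put
\[
\Theta(\eta,\gamma)=\sum_\mu\chi(\mu+\gamma-\rho)\otimes v_\mu .
\]
The invariance of $\eta$ gives
\begin{equation}\label{equiv}
\Theta(\eta,w\gamma)=\sign(w)\,w\Theta(\eta,\gamma).
\end{equation}
For $f=\sum f_\nu e^\nu\in\RR$, Brauer's formula gives
\begin{equation}\label{brauer}
\Theta(f\eta,\gamma)=f\,\Theta(\eta,\gamma)=\sum_\nu f_\nu\Theta(\eta,\gamma+\nu).
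\end{equation}
By \eqref{equiv} with $w=\sigma_j$, we can write
\[
\Theta(\eta,\gamma_j)=\theta_j(\eta)\otimes\alpha_j .
\]
The map $\theta_j:\Omega\to\RR$ is $\RR$-linear. It can be computed by pairing $\Theta(\eta,\gamma_j)$ with any vector whose inner product with $\alpha_j$ is $1$.

Let $c_i=\Ch\wedge^iV$, $c(z)=\sum c_iz^i$ and $g_i=c_i+c_{i-2}+\cdots$. Put $f_i=g_i$ for $i\leq\ell-2$ and $f_i=\chi(\omega_i)$ for $i\geq\ell-1$. We recall the classical identity $g_{\ell-1}=f_{\ell-1}f_\ell$. Our candidates for the simple characters are
\begin{equation}\label{Mdef}
\chi_{ij}=(-1)^{\partial(i,j)}\theta_j(\psi_p\,df_i).
\end{equation}
All weights of $f_i$ are $\leq\omega_i$. Hence
\begin{equation}\label{dom}
\text{all weights of $\theta_j(\psi_n\,df_i)$ are $\leq n\omega_i-\omega_j$.}
\end{equation}

\subsection{Evaluation of the $\theta_j$}
Let $\xi_n=\psi_n\,dc_1=\sum_a(e^{n\eps_a}-e^{-n\eps_a})\otimes\eps_a$, and let $\Xi_j(z)=\sum_{n\geq1}\theta_j(\xi_n)z^n$. Logarithmic differentiation of $c(z)$ gives $dc_i=\sum_{a\geq1}(-1)^{a-1}c_{i-a}\xi_a$. Writing $[z^m]$ for the coefficient of $z^m$, we deduce that
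\begin{equation}\label{gen}
\theta_j(\psi_n\,dg_i)=(-1)^{i-1}[z^{ni}]\ \frac{(\psi_nc)(-z^n)}{1-z^{2n}}\ \Xi_j(z).
\end{equation}

Suppose $j\leq\ell-2$, and put $\bar\jmath=2\ell-2-j$. The coordinates of $\gamma_j$ are $\ell-2,\ldots,1,0$, with the value $\ell-1-j$ repeated in positions $j$ and $j+1$. When we pair with $\omega_j$, only the terms with $a=j$ survive. So
\begin{align*}
\theta_j(\xi_n)&=\chi(n\eps_j-\omega_j)-\chi(-n\eps_j-\omega_j)\\
&=(-1)^{j-1}\bigl(\chi((n-j)\omega_1)-\chi((n-\bar\jmath)\omega_1)\bigr).
\end{align*}
For $j=\ell$ we have $\gamma_\ell=(\ell-\frac32,\ldots,\frac12,-\frac12)$, and pairing with $\eps_{\ell-1}$ gives
\[
\theta_\ell(\xi_n)=(-1)^{\ell}\bigl(\chi((n-\ell+1)\omega_1+\omega_{\ell-1})-\chi((n-\ell)\omega_1+\omega_\ell)\bigr).
\]
The case $j=\ell-1$ is symmetric. In these formulas, with $n\geq1$, a term $\chi(\mu)$ in which $\omega_1$ has a negative coefficient is zero, because $\mu+\rho$ has two coordinates of equal absolute value. Since $\sum_{a\geq0}\chi(a\omega_1)z^a=(1-z^2)/c(-z)$, we find
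\begin{equation}\label{Xi}
\Xi_j(z)=(-1)^{j-1}\phi_j(z)/c(-z)\qquad(j\leq\ell-2).
\end{equation}
Let $\dim:\RR\to\C$ be the homomorphism with $e^\mu\mapsto1$. Weyl's formula gives $\dim\chi(a\omega_1+\omega_\ell)=2^{\ell-1}\binom{a+2\ell-2}{a}$. Hence for every $j\in I$,
\begin{equation}\label{dimXi}
\dim\Xi_j(z)=(-1)^{\partial(1,j)}\phi_j(z)/(1-z)^{2\ell}.
\end{equation}

\begin{lemma}\label{dual}
We have $\theta_j(df_i)=\delta_{ij}$. The $df_i$ form a basis of $\Omega$ over $\RR$, and
\[
\psi_p\,df_i=\sum_j(-1)^{\partial(i,j)}\chi_{ij}\,df_j .
\]
\end{lemma}
\begin{proof}
If $i,j\leq\ell-2$, then \eqref{gen} and \eqref{Xi} give $\theta_j(df_i)=(-1)^{i-j}[z^i](z^j-z^{\bar\jmath})=\delta_{ij}$.

Next let $i\neq j$, with at least one of them $\geq\ell-1$. By \eqref{dom} it suffices to see that no dominant weight $\nu$ satisfies $\nu\leq\omega_i-\omega_j$. If $j\leq\ell-2$, the first coordinate of $\omega_i-\omega_j$ is negative. If $i\leq\ell-2$, then $\nu$ would have coordinates in $\frac12+\Z$, and the first $\ell-1$ of them would have sum less than $(\ell-1)/2$. If $i,j\geq\ell-1$, then $\omega_i-\omega_j=\pm\eps_\ell$, which forces $\nu=0$; but $\eps_\ell$ is not in the root lattice.

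Now let $i=j\geq\ell-1$. A weight $\mu\in W\omega_j$ contributes to $\theta_j(df_j)$ only if $w(\mu+\gamma_j)=\rho=\omega_j+\gamma_j$ for some $w$. Then $w\mu=\omega_j$ and $w\in\{1,\sigma_j\}$. So $\theta_j(df_j)=\dprod{\omega_j}{\omega_j}-\dprod{\omega_j-\alpha_j}{\omega_j}=1$.

As $\Omega$ is torsion-free of rank $\ell$, it follows that $\eta=\sum_j\theta_j(\eta)\,df_j$ for all $\eta\in\Omega$.
\end{proof}

\begin{lemma}\label{chartensor}
If $N$ is $(j,r)$-small, there is an integer $c_{jr}(N)$ such that
\[
\pr_r(\Ch N\cdot\chi_{ij})=c_{jr}(N)\,\chi_{ir}\quad\text{for all }i\in I.
\]
If $j$ and $r$ are adjacent, then $c_{jr}(N_{jr})=1$.
\end{lemma}
\begin{proof}
Let $\eta=\psi_p\,df_i$. Then $\Theta(\eta,\gamma)$ involves only characters $\chi(\lambda)$ with $\lambda+\rho\in\gamma+pX$. Apply \eqref{brauer} with $\gamma=\gamma_j$, then Lemma~\ref{nowrap} and \eqref{equiv}, and pair with $\omega_j$. This gives the formula with
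\[
c_{jr}(N)=(-1)^{\partial(j,r)}\sum_\nu\dim N_\nu\,\sign(w_\nu)\dprod{w_\nu\alpha_r}{\omega_j}.
\]
The sum is over the weights $\nu$ with $\gamma_j+\nu\in W\gamma_r$, and $w_\nu$ is any element with $\gamma_j+\nu=w_\nu\gamma_r$. For $N=N_{jr}$, Lemma~\ref{two} shows that the sum has two terms, equal to $0$ and $-1$.
\end{proof}

\section{Truncated polynomials}\label{sectrunc}
Let $x_a,y_a$ $(1\leq a\leq\ell)$ be a hyperbolic basis of $V$, where $x_a$ has weight $\eps_a$. Let $\Sb=\bigoplus_d\Sb_d$ be the quotient of the symmetric algebra of $V$ by the $p$-th powers of the variables. In multi-index notation, we give $\Sb$ the nondegenerate form for which the monomials are orthogonal and $x^\alpha y^\beta$ has norm $\alpha!\,\beta!$. The adjoint of a linear substitution is its transpose.

For a single pair of variables $x,y$, put $\mathsf e=xy$ and $\mathsf f=-\partial_x\partial_y$. The monomials $x^ay^b$ with a given value of $a-b$ span a simple restricted $\mathfrak{sl}_2$-module of dimension $p-|a-b|$. It is therefore a simple tilting module for the algebraic group $\SL_2$, in which $x^ay^b$ has weight $a+b-(p-1)$. Taking the tensor product over all pairs makes $\Sb$ a tilting $\SL_2$-module. The component $\Sb_d$ is its weight space of weight $-n_d$, where $n_d=\ell(p-1)-d$.

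The divided power $\mathsf f^{(n)}$ is the reduction of the operator
\[
\frac1{n!}\Bigl(-\sum_a\partial_{x_a}\partial_{y_a}\Bigr)^n=(-1)^n\sum_{|\beta|=n}\partial_x^\beta\,\frac{\partial_y^\beta}{\beta!}
\]
on integral polynomials, since the terms with some $\beta_a\geq p$ vanish modulo $p$. So $\mathsf f^{(n)}$ commutes with $\Orth(V)$. The same holds for its adjoint $(-1)^n\mathsf e^{(n)}$. Thus the actions of $\SL_2$ and $\Orth(V)$ commute.

For $0\leq d\leq\ell(p-1)$, let $H_d$ be the subspace of $\Sb_d$ killed by all $\mathsf f^{(n)}$ with $n\geq1$. Thus $H_d=\Hom_{\SL_2}(V(n_d),\Sb)$. As $\Sb$ has a good filtration, $\Ch H_d$ is the coefficient of the Weyl character $\chi(n_d)$ of $\SL_2$ in $\Sb$. That is,
\[
\Ch H_d=\Ch\Sb_d-\Ch\Sb_{d-2}.
\]

\begin{lemma}\label{harmonic}
As an $\Orth(V)$-module, $H_d$ is generated by the monomials of degree $d$ in $x_1,\ldots,x_\ell$.
\end{lemma}
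\begin{proof}
These monomials lie in $H_d$. Let $H$ be the submodule they generate. We use induction on the number $\ell$ of pairs of variables, beginning with the trivial case $\ell=0$. Write $x,y$ for the last pair, and use primes for objects formed from the other pairs. By the Clebsch--Gordan formula,
\[
\dim H_d=\sum_{a,b}\dim H'_{d-a-b},
\]
summed over the $0\leq a,b\leq p-1$ with $a+b\leq d$ and
\begin{equation}\label{CG}
d-a-b+\min(a,b)\leq(\ell-1)(p-1).
\end{equation}
So it is enough to show that, for such $a,b$ and each $g\in H'_{d-a-b}$, the module $H$ contains an element
\[
x^ay^bg+\sum_{m\geq1}x^{a-m}y^{b-m}g_m,\qquad g_m\in\Sb'.
\]
By induction we may take $g=x'^\alpha$. Interchanging $x$ and $y$ if necessary, we may assume $b\leq a$. By \eqref{CG} there is a multi-index $\beta$ with $|\beta|=b$ such that all entries of $\alpha+\beta$ are less than $p$. Apply to $x^ax'^{\alpha+\beta}$ the isometry
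\[
x_m\mapsto x_m+\tau_my\quad(m<\ell),\qquad x\mapsto x-\sum_{m<\ell}\tau_my_m,
\]
which fixes $y$ and the $y_m$. As $k$ is infinite, the coefficient of $\tau^\beta$ in the result lies in $H$. After division by $\binom{\alpha+\beta}{\beta}\neq0$, it has the required form.
\end{proof}

Let $D_d$ be the quotient of $H_d$ by the radical of the form on $H_d$.

\begin{lemma}\label{Dsimple}
\begin{enumerate}
\item[(a)] If $d=i(p-1)$ with $1\leq i\leq\ell-2$, then $D_d\cong L((p-1)\omega_i)$.
\item[(b)] If $d=(\ell-1)(p-1)+1$, then
\[
D_d\cong L((p-2)\omega_{\ell-1}+p\omega_\ell)\oplus L((p-2)\omega_\ell+p\omega_{\ell-1}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The homogeneous components of a truncated polynomial algebra in $x_1,\ldots,x_\ell$ are simple $\GL_\ell$-modules. So by Lemma~\ref{harmonic}, the $G$-module $H_d$ is generated by $(x_1\cdots x_i)^{p-1}$ in (a). In (b) it is generated by the products of $(x_1\cdots x_{\ell-1})^{p-1}$ with $x_\ell$ and with $y_\ell$.

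The weights of $\Sb_d$ satisfy $|\mu_a|\leq p-1$ and $\sum|\mu_a|\leq d$, so these generators are highest weight vectors. They have nonzero norm. The form is contravariant, so each of them generates a module that is simple modulo the radical of the form. In (b) the two highest weights are incomparable, so the two submodules are orthogonal.
\end{proof}

\begin{lemma}\label{Dchar}
If $1\leq i\leq\ell-1$ and $j\leq\ell-2$, then
\[
\Ch D_{pi-j}=(-1)^{i-j}\theta_j(\psi_p\,dg_i).
\]
\end{lemma}
\begin{proof}
Let $d=pi-j$ and $n=n_d$. Let $Y$ be a $T$-weight space of $\Sb$; it is a tilting $\SL_2$-module. The rank of the form on $Y\cap H_d$ is the rank of the composition pairing
\[
\Hom_{\SL_2}(V(n),Y)\times\Hom_{\SL_2}(Y,H^0(n))\longrightarrow k .
\]
Maps of both kinds factor through the indecomposable tilting module $T(n)$. An endomorphism of $T(n)$ is invertible exactly when it is nonzero on the weight $n$. So the rank is the multiplicity of $T(n)$ as a summand of $Y$.

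All weights of $\SL_2$ on $\Sb$ are less than $p^2-1$. In this range $T(m)=V(m)$, unless $m+1=up+a$ with $u\geq1$ and $0<a<p$, and then $\Ch T(m)=\chi(m)+\chi(m-2a)$ \cite[II.E.1, II.E.9]{Ja}. Here $n+1=(\ell-i)p-a$ with $a=\ell-1-j$. So the multiplicity of $T(n)$ is the alternating sum of the coefficients of $\chi(m)$ for
\[
m=n,\ n+2a,\ n+2p,\ n+2p+2a,\ n+4p,\ \ldots.
\]
Since $j+2a=\bar\jmath$, this says that
\[
\Ch D_d=[z^{pi}]\ \frac{z^j-z^{\bar\jmath}}{1-z^{2p}}\,(1-z^2)\sum_m\Ch\Sb_m\,z^m .
\]
The last sum is $(\psi_pc)(-z^p)/c(-z)$. Now compare with \eqref{gen} and \eqref{Xi}.
\end{proof}

\section{Computations for the modules $L_{ij}$}\label{secsimple}
\begin{lemma}\label{simple}
For all $i,j\in I$ we have $\Ch L_{ij}=\chi_{ij}$.
\end{lemma}
\begin{proof}
We first find one simple character in each row of the matrix $(\chi_{ij})$. For $i\leq\ell-2$, Lemmas~\ref{Dsimple} and \ref{Dchar} give $\chi_{ii}=\Ch L((p-1)\omega_i)$. For $i=\ell-1$ and $j=\ell-2$, the same lemmas, the identity $g_{\ell-1}=f_{\ell-1}f_\ell$ and Steinberg's Tensor Product Theorem give
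\begin{multline*}
\chi_{\ell-1,\ell-2}\,\psi_pf_\ell+\chi_{\ell,\ell-2}\,\psi_pf_{\ell-1}\\
=\Ch L((p-2)\omega_{\ell-1})\,\psi_pf_\ell+\Ch L((p-2)\omega_\ell)\,\psi_pf_{\ell-1}.
\end{multline*}
Let $i\geq\ell-1$. By \eqref{dom}, the weights of $\chi_{i,\ell-2}$ have first coordinate less than $p/2$. So $\chi_{i,\ell-2}$ is a linear combination of restricted simple characters. The products of restricted simple characters with $\psi_pf_{\ell-1}$ and $\psi_pf_\ell$ are distinct simple characters. Hence $\chi_{i,\ell-2}=\Ch L((p-2)\omega_i)$.

Next we move along a row. For adjacent $j$ and $r$, let $\mathcal T_{jr}=\pr_r(N_{jr}\otimes-)$, regarded as a functor on modules $Y$ with $\pr_jY=Y$. It is exact, and it is left and right adjoint to $\mathcal T_{rj}$. Suppose that $L$ is simple with character $\chi_{ij}$. By Lemma~\ref{chartensor}, $\mathcal T_{jr}L$ has character $\chi_{ir}$, and $\mathcal T_{rj}\mathcal T_{jr}L\cong L$. By adjointness, $\mathcal T_{rj}$ kills no nonzero submodule or quotient of $\mathcal T_{jr}L$. So $\mathcal T_{jr}L$ is simple. Thus every $\chi_{ij}$ is a simple character.

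It remains to find the highest weights. For $i\geq\ell-1$ we have $N_{\ell-2,i}=L(\omega_i)$. The highest weight $(p-1)\omega_i$ of $L(\omega_i)\otimes L((p-2)\omega_i)$ survives under $\pr_i$. So $\chi_{ii}=\Ch L_{ii}$ for all $i$.

Suppose that $\chi_{ij}=\Ch L_{ij}$, and let $r\notin[i,j]$ be adjacent to $j$. Let $i=r_0,\ldots,r_d=j$ be the path from $i$ to $j$, and put $x=\sigma_{r_0}\cdots\sigma_{r_{d-1}}$. Then \eqref{lambda} reads
\[
\lambda_{ij}+\rho=p\omega_i+x\gamma_j,\qquad \lambda_{ir}+\rho=p\omega_i+x\sigma_j\gamma_r .
\]
By Lemma~\ref{two}, $\mathcal T_{jr}V(\lambda_{ij})$ has character $\chi(p\omega_i+x\gamma_r-\rho)+\chi(\lambda_{ir})$. The first term is zero, since $\sigma_r$ commutes with $x$ and fixes $\omega_i$ and $\gamma_r$. The module has a Weyl filtration, so it is $V(\lambda_{ir})$. Its simple quotient $\mathcal T_{jr}L_{ij}$ is therefore $L_{ir}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dims}]
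By \eqref{gen} and \eqref{dimXi},
\[
\dim\theta_j(\psi_p\,dg_i)=(-1)^{i-1+\partial(1,j)}b_{ij}.
\]
This gives (a), and also $2^{\ell-1}(m_{\ell-1,j}+m_{\ell j})=b_{\ell-1,j}$. Now let
\[
f=f_\ell-f_{\ell-1}=\prod_a(e^{\eps_a/2}-e^{-\eps_a/2}).
\]
Then $\dim f=0$, and $\psi_pf=uf$ with $u\in\RR$ and $\dim u=p^\ell$. Apply $\dim\circ\,\theta_j$ to the identity $p\,\psi_p\,df=u\,df+f\,du$. By Lemma~\ref{dual} we get $m_{\ell j}-m_{\ell-1,j}=p^{\ell-1}(\delta_{j\ell}-\delta_{j,\ell-1})$. Parts (b) and (c) follow.
\end{proof}

The modules $L_{ij}$ are pairwise nonisomorphic. Indeed, $i$ is the only node at which $\lambda_{ij}$ has coefficient at least $\ell$, and $j$ is determined by $\pr_jL_{ij}=L_{ij}$.

Put $\kappa_j=j$ for $j\leq\ell-2$, and $\kappa_{\ell-1}=\kappa_\ell=\ell-\frac32$. By \eqref{lambda} we have $h_{\omega_1}(L_{1j})=p-\kappa_j$.

\begin{lemma}\label{tensor}
Let $N$ be $(j,r)$-small. Then for all $i$, the module $\pr_r(N\otimes L_{ij})$ is a direct sum of $c_{jr}(N)$ copies of $L_{ir}$. If $c_{jr}(N)\neq0$, then $|\kappa_j-\kappa_r|\leq h_{\omega_1}(N)$.
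\end{lemma}
\begin{proof}
The first statement follows from Lemmas~\ref{chartensor} and \ref{simple}, since $\Ext^1_G(L_{ir},L_{ir})=0$ \cite[II.2.12]{Ja}. If $c_{jr}(N)\neq0$, then $L_{1r}$ embeds in $N\otimes L_{1j}$, and so $L_{1j}$ is a quotient of $N^*\otimes L_{1r}$. Now apply $h_{\omega_1}$, noting that $\omega_1^*=\omega_1$.
\end{proof}

\section{Composition factors of the reflection representation}\label{secfactors}
We prove Theorem~\ref{factors}. Its first assertion follows from Steinberg's theorems, as the $L_{ij}$ are restricted and pairwise nonisomorphic. For the second we compute the Brauer character of $\pi$.

For $w\in W$, let $T_w$ be a maximal torus of type $w$, and let $R_w$ be the Deligne--Lusztig character attached to the trivial character of $T_w(q)$. We may identify $T_w(q)$ with $\{\tau\in T\mid\tau^q=w(\tau)\}$, since $w$ is conjugate to its inverse. In type $D_\ell$, the representation $E$ of $W$ forms a family by itself. So by \cite[Theorem 4.23]{Lu1}, the character of $\pi$ is
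\begin{equation}\label{almost}
\frac1{|W|}\sum_{w\in W}\tr(w,E)\,R_w .
\end{equation}
Let $g\in\Gamma$ be semisimple, and conjugate in $G$ to $\tau_0\in T$. Centralizers $C_\tau$ of semisimple elements of $G$ are connected. So the character formula \cite[7.5.1, 7.5.3]{Ca} reads
\begin{equation}\label{DL}
R_w(g)=\sum_{\tau\in W\tau_0\cap T_w(q)}R^{C_\tau}_{T_w}(1),
\end{equation}
where $R^{C_\tau}_{T_w}(1)=\pm|C_\tau(q)|_{p'}/|T_w(q)|$ is the degree of a Deligne--Lusztig character of $C_\tau(q)$. By the order formula \cite[\S2.9]{Ca}, this degree equals $\sum_nq^n\tr(w,\mathcal B^n_\tau)$. Here $\mathcal B_\tau=\bigoplus_n\mathcal B^n_\tau$ is the coinvariant algebra of the stabilizer $W_\tau$, which is the Weyl group of $C_\tau$.

Fix an embedding of $k^\times$ in $\C^\times$. Then elements of $\C[X]$ can be evaluated on $T$, and the Brauer character of a $G$-module $Y$ takes the value $(\Ch Y)(\tau_0)$ at $g$. Let $\mathfrak m$ be the ideal of elements of $\RR$ vanishing at $\tau_0$. It is stable under $\psi_q$, because $\tau_0^q\in W\tau_0$. Using logarithms of characters as local coordinates, we have
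\[
\mathcal B:=\C[X]/\mathfrak m\C[X]\cong\prod_{\tau\in W\tau_0}\mathcal B_\tau .
\]
The operator $w\psi_q$ permutes the factors. It preserves $\mathcal B_\tau$ exactly when $\tau^q=w(\tau)$, and then it acts on $\mathcal B^n_\tau$ as $q^nw$. So \eqref{DL} says that $R_w(g)=\tr(w\psi_q,\mathcal B)$. By \eqref{almost}, the character of $\pi$ at $g$ is the trace of $\psi_q$ on $(\mathcal B\otimes E)^W=\Omega/\mathfrak m\Omega$.

We compute this trace in the basis $df_i$, applying Lemma~\ref{dual} $t$ times. The signs cancel because the Dynkin diagram is bipartite. The result is the value at $\tau_0$ of
\[
\sum_{\bs\in I^t}\ \prod_{a=0}^{t-1}\psi_{p^a}(\chi_{s_{a+1}s_a})=\sum_{\bs\in I^t}\Ch L(\bs).
\]
This completes the proof of Theorem~\ref{factors}.

\section{Extensions}\label{secext}
\subsection{Extensions for the algebraic group}
We use the exact sequence of low degree terms \cite[I.6.6]{Ja}
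\begin{multline}\label{LHS}
0\to\Ext^1_G\bigl(N,\Hom_{G_1}(Y,Y')^{(-1)}\bigr)\to\Ext^1_G(Y\otimes N^{(1)},Y')\\
\to\Hom_G\bigl(N,\Ext^1_{G_1}(Y,Y')^{(-1)}\bigr).
\end{multline}
The last map is an isomorphism when $\Hom_{G_1}(Y,Y')=0$. Let $\mathfrak g$ be the Lie algebra of $G$. Since $\Ext^1_{G_1}$ embeds in $\Ext^1_{\mathfrak g}$, every weight of $\Ext^1_{G_1}(Y,Y')$ is a weight of $\mathfrak g^*\otimes Y^*\otimes Y'$. Note that $h_\varpi(\mathfrak g^*)=1$. Finally, as $p$ is odd, $\Ext^1_{G_1}(L,L)=0$ for every simple $G_1$-module $L$ \cite[II.12.9]{Ja}.

\begin{lemma}\label{Z}
Let $i\neq r$. The $G$-module $Z_{ir}=\Ext^1_{G_1}(L_{ij},L_{rj})^{(-1)}$ does not depend on $j$, and it is $(r,i)$-small. If $Z_{ir}\neq0$ and $h_{\omega_1}(Z_{ir})\geq|\kappa_i-\kappa_r|$, then $i$ and $r$ are adjacent.
\end{lemma}
\begin{proof}
If $j$ and $j'$ are adjacent, then by Lemma~\ref{tensor} and linkage,
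\begin{align*}
\Ext^1_{G_1}(L_{ij'},L_{rj'})&\cong\Ext^1_{G_1}(N_{jj'}\otimes L_{ij},L_{rj'})\\
&\cong\Ext^1_{G_1}(L_{ij},N_{j'j}\otimes L_{rj'})\cong\Ext^1_{G_1}(L_{ij},L_{rj}).
\end{align*}
So we may take $j=\ell-2$, for which $\dprod{\omega_j}{\varpi}\geq1$. By \eqref{dom},
\[
p\,h_\varpi(Z_{ir})\leq1+\dprod{p\omega_i^*+p\omega_r-2\omega_j}{\varpi}<p\dprod{\omega_r+\omega_i^*}{\varpi}.
\]
Thus $Z_{ir}$ is $(r,i)$-small. Also, if $\mu$ is a weight of $Z_{ir}$, then $p(\mu-\omega_r+\omega_i)$ lies in the root lattice.

We combine this with the strict inequality for $\varpi=\omega_1$. If $i,r\leq\ell-2$, then $h_{\omega_1}(Z_{ir})$ is an integer less than $2$. If just one of $i,r$ is $\geq\ell-1$, then $h_{\omega_1}(Z_{ir})$ lies in $\frac12+\Z$ and is less than $\frac32$. In both cases the last assertion follows. If $i,r\geq\ell-1$, then $h_{\omega_1}(Z_{ir})$ is an integer less than $1$, so the only possible weight is $0$. But $p\eps_\ell$ is not in the root lattice, so $Z_{ir}=0$.
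\end{proof}

For $G$-modules $N$ and $N'$, the sequence \eqref{LHS} now gives
\begin{equation}\label{strip}
\Ext^1_G(L_{ij}\otimes N^{(1)},L_{rj}\otimes N'^{(1)})\cong
\begin{cases}\Ext^1_G(N,N'),&i=r,\\ \Hom_G(N,Z_{ir}\otimes N'),&i\neq r.\end{cases}
\end{equation}

\begin{lemma}\label{bound}
Let $Y$ be a finite-dimensional $G$-module and let $n\geq0$. If $\Ext^1_G(V(\nu)^{(n)},Y)\neq0$, then $p^n\dprod{\nu}{\varpi}\leq h_\varpi(Y)+p^{n-1}$.
\end{lemma}
\begin{proof}
If $n=0$, then $Y$ has a weight $>\nu$, by the universal property of $V(\nu)$. If $n>0$, then \eqref{LHS} leaves two possibilities. If $\Ext^1_G(V(\nu)^{(n-1)},(Y^{G_1})^{(-1)})\neq0$, we use induction. Otherwise $p^n\nu$ is a weight of $\Ext^1_{G_1}(k,Y)$, and $p^n\dprod{\nu}{\varpi}\leq h_\varpi(Y)+1$.
\end{proof}

\subsection{Extensions for the finite group}
For any sequence of nodes, put
\[
L[r_0,\ldots,r_n]=L_{r_1r_0}\otimes L[r_1,\ldots,r_n]^{(1)},\qquad L[r_0]=k.
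\]
Thus $L(\bs)=L[s_0,\ldots,s_t]$. For $n\geq1$, different sequences give nonisomorphic simple $G_n$-modules. Hence
\begin{equation}\label{hom}
\Hom_G\bigl(L[r_0,\ldots,r_n]\otimes V(\nu)^{(n)},L[r'_0,\ldots,r'_n]\bigr)=0
\end{equation}
unless the two sequences are equal and $\nu=0$.

We need two facts from \cite[Propositions 2.3 and 2.4]{BNP}. For $G$-modules $Y'$ and $Y$,
\[
\Ext^1_\Gamma(Y',Y)\cong\Ext^1_G(Y',Y\otimes\ind_\Gamma^Gk).
\]
Further, $\ind_\Gamma^Gk$ has an ascending filtration, beginning with the constants, with one factor $H^0(\nu)\otimes H^0(\nu^*)^{(t)}$ for each dominant weight $\nu$. Put
\[
\mathcal E_\nu(\bs,Y)=\Ext^1_G\bigl(L(\bs)\otimes V(\nu)^{(t)},Y\otimes H^0(\nu)\bigr).
\]
If $\mathcal E_\nu(\bs,Y)=0$ for all $\nu$, then $\Ext^1_\Gamma(L(\bs),Y)=0$. If it is zero for all $\nu\neq0$, then restriction maps $\Ext^1_G(L(\bs),Y)$ onto $\Ext^1_\Gamma(L(\bs),Y)$.

\begin{lemma}\label{reduce}
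Let $r\in I$. Let $Y$ be a finite-dimensional $G$-module whose composition factors all have the form $L(\bs')$ with $s'_0=r$. If $\mathcal E_\nu(\bs,Y)\neq0$, then $|\kappa_{s_0}-\kappa_r|\leq\dprod{\nu}{\omega_1}$ and
\[
\Ext^1_G\bigl(L[r,s_1,\ldots,s_t]\otimes V(\nu)^{(t)},Y\bigr)\neq0 .
\]
\end{lemma}
\begin{proof}
By \eqref{dom}, the weights of $L(\bs)$ are $\leq\sum_ap^a(p\omega_{s_{a+1}}-\omega_{s_a})=(q-1)\omega_{s_0}$. Likewise those of $Y$ are $\leq(q-1)\omega_r$. Lemma~\ref{bound}, applied to $L(\bs)^*\otimes Y\otimes H^0(\nu)$, gives
\[
\dprod{\nu}{\varpi}\leq\dprod{\omega_r+\omega_{s_0}^*}{\varpi}+\frac{p^{t-1}}{q-1}.
\]
The inner products lie in $\frac14\Z$, and the last term is at most $1/(p-1)<\frac14$. So $H^0(\nu)$ is $(r,s_0)$-small, and $N=H^0(\nu)^*$ is $(s_0,r)$-small. As $\pr_rY=Y$, we have
\[
\mathcal E_\nu(\bs,Y)\cong\Ext^1_G\bigl(\pr_r(N\otimes L(\bs))\otimes V(\nu)^{(t)},Y\bigr).
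\]
Both assertions now follow from Lemma~\ref{tensor}.
\end{proof}

\begin{lemma}\label{edges}
If $\Ext^1_\Gamma(L(\bs),L(\bs'))\neq0$, then $\bs$ and $\bs'$ are adjacent. If $s_0=s'_0$, then every extension of these two modules over $\Gamma$ is the restriction of one over $G$.
\end{lemma}
\begin{proof}
Suppose that $\mathcal E_\nu(\bs,L(\bs'))\neq0$. By Lemma~\ref{reduce},
\[
\Ext^1_G\bigl(L[s'_0,s_1,\ldots,s_t]\otimes V(\nu)^{(t)},L[s'_0,s'_1,\ldots,s'_t]\bigr)\neq0 .
\]
We remove equal tensor factors one at a time, using \eqref{strip}. Since $\Ext^1_G(V(\nu),k)=0$, there is a least $a$ with $1\leq a\leq t$ and $s_a\neq s'_a$. With $Z=Z_{s_as'_a}$ we obtain
\[
\Hom_G\bigl(L[s_a,\ldots,s_t]\otimes V(\nu)^{(t-a)},Z\otimes L[s'_a,\ldots,s'_t]\bigr)\neq0 .
\]

Suppose $a<t$. We may apply $\pr_{s_a}$ to the target. By Lemmas~\ref{Z} and \ref{tensor}, this turns it into a nonzero sum of copies of $L[s_a,s'_{a+1},\ldots,s'_t]$, and $|\kappa_{s_a}-\kappa_{s'_a}|\leq h_{\omega_1}(Z)$. By \eqref{hom}, $\nu=0$ and the tuples differ only in coordinate $a$.

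Suppose $a=t$. Then the tuples differ only in coordinate $0$, and $\nu$ is a weight of $Z$. By Lemma~\ref{reduce} we again have $|\kappa_{s_a}-\kappa_{s'_a}|\leq h_{\omega_1}(Z)$.

In both cases $s_a$ and $s'_a$ are adjacent, by Lemma~\ref{Z}. If $s_0=s'_0$, only the first case can occur, so $\nu=0$.
\end{proof}

The next lemma says that two extensions in different coordinates cannot be stacked into a uniserial module.

\begin{lemma}\label{square}
Suppose that $\bs$ and $\bs'$ differ only in coordinate $a$, and that $\bs'$ and $\bs''$ differ only in coordinate $b\neq a$. Let
\[
0\to L(\bs'')\to Y\to L(\bs')\to0
\]
be a nonsplit sequence of $k\Gamma$-modules. Then $\Ext^1_\Gamma(L(\bs),Y)=0$.
\end{lemma}
\begin{proof}
Twisting by a field automorphism of $\Gamma$ shifts the coordinates cyclically, so we may assume that $b=1$. Then $s_1=s'_1$ and $s'_0=s''_0$. By Lemma~\ref{edges}, we may take the sequence to be a nonsplit sequence of $G$-modules.

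Let $L=L_{s'_1s'_0}$ and $Z=Z_{s'_1s''_1}$. Applying $\Hom_{G_1}(L,-)$ gives an exact sequence
\begin{multline*}
0\to\Hom_{G_1}(L,Y)^{(-1)}\to L[s'_1,\ldots,s'_t]\\
\to Z\otimes L[s''_1,\ldots,s''_t]\to\Ext^1_{G_1}(L,Y)^{(-1)}\to0 .
\end{multline*}
The middle map corresponds to the class of $Y$ under \eqref{strip}. It is nonzero, so it is injective and $\Hom_{G_1}(L,Y)=0$. By \eqref{LHS},
\begin{multline*}
\Ext^1_G\bigl(L[s'_0,s_1,\ldots,s_t]\otimes V(\nu)^{(t)},Y\bigr)\\
\cong\Hom_G\bigl(L[s_1,\ldots,s_t]\otimes V(\nu)^{(t-1)},\pr_{s_1}\Ext^1_{G_1}(L,Y)^{(-1)}\bigr).
\end{multline*}
The target on the right is a quotient of $\pr_{s'_1}(Z\otimes L[s''_1,\ldots,s''_t])$. By Lemmas~\ref{Z} and \ref{tensor}, it is a sum of copies of $L[s'_1,\ldots,s'_t]$. Since $(s_1,\ldots,s_t)\neq(s'_1,\ldots,s'_t)$, the right side vanishes by \eqref{hom}. So $\mathcal E_\nu(\bs,Y)=0$ for all $\nu$, by Lemma~\ref{reduce}.
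\end{proof}

\section{Invariant lattices}\label{seclattices}
\subsection{A metric on the composition factors}
Let $\mathcal A$ be the image of $\OO\Gamma$ in $\End_K(\pi)$. As $\pi$ is absolutely irreducible and its reduction is multiplicity-free, $\mathcal A$ is a graduated order \cite{Pl}. We recall what this entails.

The simple $\mathcal A$-modules are the $L(\bs)$. Lift the central primitive idempotents of $\mathcal A/\rad\mathcal A$ to orthogonal idempotents $e_\bs$ with sum $1$. By Theorem~\ref{factors}, $\dim e_\bs\pi=\dim L(\bs)$. Since matrix units lift, $e_\bs\mathcal Ae_\bs=\End_\OO(E_\bs)$ for some lattice $E_\bs$ in $e_\bs\pi$. So every invariant lattice has the form $\Lambda_n=\bigoplus p^{n(\bs)}E_\bs$, and Theorem~\ref{lattices}(b) holds.

Define integers $\mu(\bs,\bs')$ by $e_{\bs'}\mathcal AE_\bs=p^{\mu(\bs,\bs')}E_{\bs'}$. They satisfy the triangle inequality, and $\Lambda_n$ is invariant if and only if
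\begin{equation}\label{invariant}
n(\bs')-n(\bs)\leq\mu(\bs,\bs')\quad\text{for all }\bs,\bs'.
\end{equation}
Equality holds exactly when $L(\bs')$ occurs in the submodule of $\Lambda_n/p\Lambda_n$ generated by the summand of index $\bs$. In particular, up to an additive constant,
\begin{equation}\label{headsoc}
\begin{aligned}
n(\br)&=\mu(\bs,\br)&&\text{if $\Lambda_n/p\Lambda_n$ has simple head $L(\bs)$,}\\
n(\br)&=-\mu(\br,\bs)&&\text{if $\Lambda_n/p\Lambda_n$ has simple socle $L(\bs)$.}
\end{aligned}
\end{equation}
For $\bs\neq\bs'$ we have $e_\bs\mathcal Ae_{\bs'}\subseteq\rad\mathcal A$. Hence
\[
\delta(\bs,\bs')=\mu(\bs,\bs')+\mu(\bs',\bs)
\]
is an integer-valued metric on $I^t$.

Consider the duality defined by the Chevalley anti-automorphism of $G$. It fixes every simple $k\Gamma$-module \cite[II.2.12]{Ja}. It also fixes the permutation character on points, whose three constituents have distinct degrees, so it fixes $\pi$. We obtain an inclusion-reversing bijection of the set of invariant lattices that preserves the composition factors of quotients. By Theorem~\ref{lattices}(b), it has the form $\Lambda_n\mapsto\Lambda_{c-n}$ for a fixed function $c$ on $I^t$. Now $\mu(\bs,\bs')$ is the maximum of $n(\bs')-n(\bs)$ over all invariant lattices. So $\mu(\bs,\bs')=c(\bs')-c(\bs)+\mu(\bs',\bs)$, that is,
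\begin{equation}\label{sym}
2\mu(\bs,\bs')=\delta(\bs,\bs')+c(\bs')-c(\bs).
\end{equation}

Let $Y(\bs,\bs')$ be the quotient of $\mathcal AE_\bs/p\mathcal AE_\bs$ by its largest submodule not involving $L(\bs')$. It has simple head $L(\bs)$ and simple socle $L(\bs')$. By \eqref{sym}, its composition factors are the $L(\br)$ with
\begin{equation}\label{between}
\delta(\bs,\br)+\delta(\br,\bs')=\delta(\bs,\bs').
\end{equation}

\subsection{The Hecke algebra}\label{hecke}
Let $B$ be the Borel subgroup of $\Gamma$ corresponding to the positive roots. Let $P_i\supset B$ be the stabilizer of an element of $\PP_i$, and let $\underline i=(i,\ldots,i)\in I^t$. In a simple $k\Gamma$-module, only the highest weight line is fixed pointwise by the unipotent radical of $B$. It follows that the only nontrivial simple module with a nonzero $P_i$-fixed vector is $L((q-1)\omega_i)=L(\underline i)$; see \cite{Si1}. The trivial module is not among the $L(\bs)$. So we have two consequences.
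\begin{enumerate}
\item[(H)] If $0\neq v\in\pi$ is fixed by $P_i$, then the reduction of the lattice $\OO\Gamma v$ has simple head $L(\underline i)$.
\item[(S)] Let $\varphi$ be a nonzero $P_{j^*}$-invariant linear form on $\pi$. Embed $\pi$ in the functions on $P_{j^*}\backslash\Gamma$ by $\iota(v)(P_{j^*}g)=\varphi(gv)$. Let $\Lambda^j$ be the lattice of all $v$ for which $\iota(v)$ has values in $\OO$. Then $\Lambda^j/p\Lambda^j$ has simple socle $L(\underline j)$.
\end{enumerate}
For (S), note that $\Lambda^j/p\Lambda^j$ embeds in the $k$-valued functions. So the dual of each of its simple submodules has a nonzero $P_{j^*}$-fixed vector.

The Hecke algebra acts on $\pi^B$ by $T_wv=\sum_{g\in BwB/B}gv$. We write $T_r=T_{\sigma_r}$. By definition of $\pi$, this is the reflection representation of the Hecke algebra \cite[\S9]{CIK}. After adjoining $\sqrt q$, it has a basis $u_r$ $(r\in I)$ and a symmetric form such that
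\[
T_rv=qv-(v,u_r)u_r .
\]
The Gram matrix of the form is $C=(q+1)\mathrm{Id}-\sqrt q\,A$, where $A$ is the adjacency matrix of the Dynkin diagram. Let $v_i$ $(i\in I)$ be the dual basis. Then $v_i$ spans the space of $P_i$-fixed vectors. Expanding $C^{-1}$ as a geometric series in $A$, and using that the diagram is a tree, we get
\begin{equation}\label{Cinv}
(v_i,v_j)=(C^{-1})_{ij}\in\sqrt q^{\,\partial(i,j)}(1+q\Z_p).
\end{equation}

\begin{lemma}\label{upper}
If $i$ and $j$ are adjacent, then $\delta(\underline i,\underline j)\leq t$.
\end{lemma}
\begin{proof}
The index $|P_j:B|$ is prime to $p$. So averaging over $P_j$ is given on $\pi^B$ by an element $a_j$ of $\OO\Gamma$. For $r\neq j$ we have $a_jT_r=qa_j$ and $T_ru_r=-u_r$, so $a_ju_r=0$. Thus $a_j$ acts on $\pi^B$ as the orthogonal projection onto the line of $v_j$.

Let $0\neq v\in\pi^{P_i}$. By \eqref{Cinv},
\[
a_ia_jv=\frac{(v_i,v_j)^2}{(v_i,v_i)(v_j,v_j)}\,v\in q\,\OO^\times v .
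\]
So $\OO\Gamma v\supseteq\OO\Gamma a_jv\supseteq p^t\OO\Gamma v$. By (H) and \eqref{headsoc}, the function $\mu(\underline j,\br)-\mu(\underline i,\br)$ of $\br$ therefore varies by at most $t$. Its values at $\underline i$ and $\underline j$ differ by $\delta(\underline i,\underline j)$.
\end{proof}

\subsection{Determination of the metric}
Let $\partial(\bs,\bs')=\sum_a\partial(s_a,s'_a)$ be the distance in the graph $I^t$.

\begin{lemma}\label{metric}
We have $\delta=\partial$.
\end{lemma}
\begin{proof}
Suppose that $\bs\neq\bs'$ and that no third tuple $\br$ satisfies \eqref{between}. Then $Y(\bs,\bs')$ is a nonsplit extension of two simple modules, so $\bs$ and $\bs'$ are adjacent by Lemma~\ref{edges}. By induction on $\delta$, any two tuples are joined by a path in the graph along which $\delta$ is additive. In particular $\delta\geq\partial$. Call an edge \emph{short} if its $\delta$-length is $1$. It remains to show that every edge is short.

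Let $i$ and $j$ be adjacent nodes. By Lemma~\ref{upper}, $\underline i$ and $\underline j$ are joined by a path of $t$ short edges. For each $a$, one of these edges changes coordinate $a$ from $i$ to $j$.

We claim that if $\bs\bs'$ and $\bs'\bs''$ are short edges in different coordinates, then the other two sides of the square they span are short. Let $\br$ be the fourth vertex. Since $\delta\geq\partial$, we have $\delta(\bs,\bs'')=2$. For the same reason, the composition factors of $Y(\bs,\bs'')$ are $L(\bs)$, $L(\bs')$, $L(\bs'')$ and possibly $L(\br)$. If $L(\br)$ did not occur, this module would be uniserial, contrary to Lemma~\ref{square}. So $\delta(\bs,\br)+\delta(\br,\bs'')=2$, which proves the claim.

By the claim, consecutive steps in different coordinates may be interchanged in any path of short edges. So if two tuples are joined by such a path, then any tuple obtained by taking some coordinates from the first and the rest from the second is also joined to them. All the constant tuples are joined to one another. Hence any two tuples are joined by a path of short edges.

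Finally, take an edge at $\bs$ that changes coordinate $a$ from $i$ to $j$. There is a short edge, at some tuple $\br$ with $r_a=i$, that makes the same change. Join $\br$ to $\bs$ by short edges, and move the steps in coordinate $a$ to the end. They then form a closed loop and can be omitted. Applying the claim at each step of the remaining path, we carry the short edge from $\br$ to $\bs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattices}]
Part (b) was noted above. Rescale the $E_\bs$ so that $\mu(\bs,\underline1)=0$ for all $\bs$. Then (c) follows from (S) and \eqref{headsoc}. By \eqref{sym} and Lemma~\ref{metric},
\[
2\mu(\bs,\bs')=\partial(\bs,\bs')+\partial(\underline1,\bs')-\partial(\underline1,\bs).
\]
So $\mu$ is additive along shortest paths, and it is enough to impose \eqref{invariant} on adjacent tuples. If $\bs\to\bs'$, then $\mu(\bs,\bs')=1$ and $\mu(\bs',\bs)=0$. This gives (a).
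\end{proof}

\section{$p$-ranks and elementary divisors of incidence matrices}\label{secranks}
We now prove the theorems of \S\ref{applications}, keeping the notation of \S\ref{hecke}. Let $n_{ij}(\bs)$ be the sum over $0\leq a<t$ of the distances from the node $s_a$ to the path $[i,j]$.

\begin{lemma}\label{position}
Let $v\in\Lambda^j\setminus p\Lambda^j$ be fixed by $P_i$. Then
\[
\OO\Gamma v=\bigoplus_{\bs}p^{n_{ij}(\bs)}e_\bs\Lambda^j .
\]
\end{lemma}
\begin{proof}
By (H), (S) and \eqref{headsoc}, the exponent at $\bs$ is $\mu(\underline i,\bs)+\mu(\bs,\underline j)$ plus a constant. By \eqref{sym} and Lemma~\ref{metric}, it therefore differs by a constant from
\[
\tfrac12\bigl(\partial(\underline i,\bs)+\partial(\bs,\underline j)-\partial(\underline i,\underline j)\bigr)=n_{ij}(\bs).
\]
Both functions have minimum $0$, so they are equal.
\end{proof}

\subsection{General position}
The subspaces $gP_i$ and $g'P_{j^*}$ are in general position when $g'^{-1}g\in P_{j^*}w_0P_i$. So the rows of the matrix in Theorem~\ref{hamada} are the translates under $\Gamma$ of the characteristic function of $P_{j^*}w_0P_i$.

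\begin{lemma}\label{bigcell}
There is a $P_i$-fixed vector $v\in\Lambda^j$ such that $\iota(v)$ is congruent modulo $p$ to the characteristic function of $P_{j^*}w_0P_i$.
\end{lemma}
\begin{proof}
The function $\iota(v_i)$ is constant on $(P_{j^*},P_i)$-double cosets, so we evaluate it on $W$. Let $x=\sigma_{r_n}\cdots\sigma_{r_1}$ be a reduced expression. Put $S_r=qT_r^{-1}$, so that $S_rv=v-(v,u_r)u_r$. With $l$ denoting length,
\[
\varphi(w_0xv_i)=q^{-l(w_0x)}\varphi(T_{w_0x}v_i)=q^{-l(w_0)}\varphi(T_{w_0}S_{r_n}\cdots S_{r_1}v_i).
\]
Since $T_{w_0}T_r=T_{r^*}T_{w_0}$, the nonzero linear form $\varphi\circ T_{w_0}$ on $\pi^B$ kills $u_r$ for all $r\neq j$. So, up to a nonzero factor independent of $x$, the value $\varphi(w_0xv_i)$ is the $j$-th coordinate of $S_{r_n}\cdots S_{r_1}v_i$ in the basis $\sqrt q^{\,\partial(i,r)}u_r$. Call this coordinate $f(x)$.

Regard the Dynkin diagram as a tree with root $i$. By \eqref{Cinv}, all coordinates of $v_i$ in this basis lie in $1+q\Z_p$. The operator $S_r$ has integer entries and changes only the $r$-th coordinate. Modulo $q$, it replaces that coordinate by the one at the parent of $r$, or by $0$ if $r=i$. So at each stage all coordinates are congruent to $0$ or $1$. Let $J$ be the set of nodes where the coordinate is congruent to $0$. It is empty at first and never shrinks. The operator $S_r$ adjoins $r$ to $J$ exactly when $r=i$ or the parent of $r$ is in $J$.

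By induction on $n$, the weight $\omega_i-x\omega_i$ is a combination of the $\alpha_r$ with $r\in J$. So if $f(x)\equiv1$, then $\dprod{x\omega_i}{\omega_j}=\dprod{\omega_i}{\omega_j}$. Let $W_j$ be the stabilizer of $\omega_j$. The elements of $W\omega_i$ having maximal inner product with $\omega_j$ form a single $W_j$-orbit. Hence $x\in W_jW_i$, and $w_0x$ lies in $P_{j^*}w_0P_i$. Conversely, on this double coset the value is $f(1)\equiv1$. So a suitable multiple of $v_i$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hamada}]
With $v$ as in Lemma~\ref{bigcell}, the row space over $k$ is the image of $\OO\Gamma v$ in $\Lambda^j/p\Lambda^j$. By Lemma~\ref{position}, its composition factors are the $L(\bs)$ with $\bs\in[i,j]^t$. So its dimension is
\[
\sum_{\bs\in[i,j]^t}\ \prod_{a=0}^{t-1}m_{s_{a+1}s_a}=\tr\bigl(M_{[i,j]}^{\,t}\bigr).
\]
It has no trivial composition factor, so it does not contain the constant function $\allone$.

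We have $|\PP_i|\equiv1\pmod p$, and the number of subspaces in $\PP_i$ in general position with a given one is divisible by $p$. So the rows of the complementary matrix add up to $\allone$ modulo $p$. Their span is therefore the direct sum of $k\allone$ and the row space above.
\end{proof}

\subsection{Points and generators}
\begin{proof}[Proof of Theorem~\ref{snf}]
As $p$ is a prime element of $\OO$, we may compute the $p$-elementary divisors over $\OO$. Take $j=1$, and identify $\pi$ with its image in the functions on points. The number of points is prime to $p$. So the $\OO$-valued functions in $K\allone\oplus\pi$ form the lattice $\OO\allone\oplus\Lambda^1$. This lattice is a direct summand of the $\OO$-module of all $\OO$-valued functions.

Let $i\in\{\ell-1,\ell\}$ and let $U$ be the generator fixed by $P_i$. Since $P_i$ has two orbits on points, the characteristic function of $U$ has the form $c\allone+v$ with $v\in\pi^{P_i}$. It is not constant modulo $p$, so $v\in\Lambda^1\setminus p\Lambda^1$. The number of generators in $\PP_i$ through a point is prime to $p$. So the characteristic functions of the generators in $\PP_i$ span $\OO\allone\oplus\OO\Gamma v$.

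The only node outside $[1,\ell]$ is $\ell-1$. Hence $n_{\ell1}(\bs)$ is the number $a$ of coordinates of $\bs$ equal to $\ell-1$. In the same way, $n_{\ell-1,1}(\bs)$ is the number $b$ of coordinates equal to $\ell$. By Lemma~\ref{position}, the tuple $\bs$ contributes $\dim L(\bs)$ elementary divisors. They are equal to $p^a$ for the family $\PP_\ell$, and to $p^{\min(a,b)}$ for both families together. The constants contribute one further elementary divisor, equal to $1$. Summing over $\bs$ gives the stated multiplicities, and the two families give the same result by symmetry.

The $p$-rank is the multiplicity of $p^0$. In (a) it comes from the constants and the tuples in $[1,\ell]^t$. In (b) it comes from the constants and the tuples in $[1,\ell]^t\cup[1,\ell-1]^t$, and these two sets intersect in $[1,\ell-2]^t$.
\end{proof}

\end{document}
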